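\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cz}{\mathscr{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Coordinates Adapted to Continuous Vector Fields:\\ The Full Range and the Integer Endpoints}
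\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider finitely many continuous vector fields which span the tangent spaces of a $C^1$ manifold. For every $\beta\in(0,\infty]$ we determine when there are local coordinates in which they belong to the Zygmund space $\Cz^\beta$. The criterion is stated in terms of short closed paths, and it produces a chart whose size and estimates are controlled by coordinate-free quantities. The criteria of Street and of Street and Yao presuppose some H\"older regularity, and their quantitative forms require $\beta>1$. As one consequence, Street's scaling maps need only bounded structure functions. We also settle the classes $C^{m,1}$ and $C^{m+1}$. The commutator criterion fails for them in every dimension $n\geq 2$, which answers a question of Street, and we find the condition that replaces it.
\end{abstract}

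\section{Introduction}
Let $M$ be a $C^1$ manifold of dimension $n$, and suppose that continuous vector fields $X_1,\ldots,X_q$ span each of its tangent spaces. Write $\Cz^\beta$ for the Zygmund space of order $\beta$ (see Section \ref{Sec:Spaces}). We answer three questions.
\begin{enumerate}[(i)]
\item\label{Q1} For $\beta\in(0,\infty]$, which coordinate-free condition decides whether some $C^1$ chart about a given point makes $X_1,\ldots,X_q$ of class $\Cz^\beta$?
\item\label{Q2} Can the size of the chart, and the norms of the vector fields in it, be controlled by coordinate-free quantities alone?
\item\label{Q3} What happens when $\Cz^{m+1}$ is replaced by the smaller classes $C^{m,1}$ and $C^{m+1}$?
\end{enumerate}

Building on joint work with Stovall \cite{SS}, Street \cite{Street} answered \ref{Q1} and \ref{Q2} for $C^1$ vector fields and $\beta>2$. His condition is that $[X_j,X_k]=\sum_l c_{jk}^lX_l$, with $c_{jk}^l$ of class $\Cz^{\beta-1}$ along the vector fields. The charts in \ref{Q2} are scaling maps of the kind introduced by Nagel, Stein, and Wainger \cite{NSW} and developed by Tao and Wright \cite{TW}. The strongest later results that we know are those of Street and Yao \cite{SY}; see also \cite{Yao}. They answer \ref{Q1} for all $\beta>0$, provided the vector fields are already H\"older continuous in some given chart. They answer \ref{Q2} for $\beta>1$, with a chart whose size depends on a H\"older norm of the $c_{jk}^l$. Question \ref{Q3} is raised in \cite[Remark 7.3]{Street}.

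We answer \ref{Q1} and \ref{Q2} for all $\beta>0$, assuming only continuity. In place of commutators we use closed paths. The condition is simplest when $q=n$ and $\beta<1$: if $\lambda$ is the dual coframe, the vector fields are $\Cz^\beta$ in some chart precisely when
\[
\Big|\oint_\gamma\lambda\Big|\leq C\,\mathrm{length}(\gamma)^{1+\beta}
\]
for all nearby closed curves $\gamma$. The constant $C$, together with the radius of a relatively compact ball on which the inequality holds, determines the size of the chart. The result is new even for smooth vector fields: it shows that the main theorem of \cite{Street} holds with a chart that depends only on the supremum norms of the $c_{jk}^l$ (Corollary \ref{Cor:C1}).

For \ref{Q3}, we construct, for every $m\geq0$ and $n\geq2$, a frame whose structure functions are $C^m$ but which is not $C^{m,1}$ in any chart about any point. We also give a necessary and sufficient condition for these classes. It reduces the choice of coordinates to a linear equation.

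\begin{rmk}
Several ideas are borrowed. The divergence-free normalization of the coordinates comes from \cite{Street,SY}, where it is adapted from Malgrange \cite{Mal}; we reach it by a different argument. Approximate primitives of coframes with bounded exterior derivative were used by Sullivan, by Heinonen and Sullivan \cite{HS}, and by Heinonen and Keith \cite{HK}. The counterexample rests on the phenomenon behind Ornstein's non-inequality \cite{Orn}; see the comments before Lemma \ref{Lem:Linear}. Yao has given a counterexample to $C^m$ regularity in a related problem, the Newlander--Nirenberg theorem (see \cite{Yao}).
\end{rmk}

\section{Results}
Manifolds are Hausdorff and paracompact, $0\in\N$, and $B^n(r)\subset\R^n$ is the open ball of radius $r$ about $0$. For $a\in\R^q$ put $a\cdot X=\sum_ja_jX_j$, and for $v\in T_xM$ put
\[
|v|_X=\min\{|a|:a\cdot X(x)=v\}.
\]
This is the norm of a continuous Riemannian metric.

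A \emph{path} is a Lipschitz curve $\gamma:[0,T]\to M$ together with a \emph{control} $a\in L^\infty([0,T];\R^q)$ such that $\gamma'=a\cdot X(\gamma)$ almost everywhere. Its \emph{length} is $\ell=\int_0^T|a|$. The infimum of the lengths of the paths joining two points is their Riemannian distance, and $B_X(x,r)$ denotes an open ball for this distance. For a sublist $X_J$ of $X$, the ball $B_{X_J}(x,r)$ is defined using only the vector fields of $X_J$.

A \emph{loop} at $x$ is a path with $\gamma(0)=\gamma(T)=x$. Let $p(\tau)=\int_0^\tau a$. The \emph{gap} and the \emph{area} of the loop are
\[
\cG=p(T)\cdot X(x)\in T_xM,\qquad \cA_{jk}=\frac12\int_0^T(p_j\,dp_k-p_k\,dp_j).
\]
With $|\cA|=\max|\cA_{jk}|$, we always have $|\cG|_X\leq\ell$ and $|\cA|\leq\ell^2$. If $q=n$ and $\lambda$ is the dual coframe, then $|\cG|_X=|\oint_\gamma\lambda|$.

\begin{defn}
Continuous functions $c_{jk}^l=-c_{kj}^l$ on an open set $V\subseteq M$ are \emph{structure functions} for $X$ if
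\begin{equation}\label{Eq:Structure}
\Big|\cG+\sum_{j<k}\sum_l\cA_{jk}\,c_{jk}^l(x)X_l(x)\Big|_X=o(\ell^2)\qquad(\ell\to0),
\end{equation}
uniformly over loops whose base point $x$ lies in a compact subset of $V$.
\end{defn}

If the $X_j$ are $C^1$ and $[X_j,X_k]=\sum_lc_{jk}^lX_l$ with continuous coefficients, then \eqref{Eq:Structure} holds (Proposition \ref{Prop:Nec}). In the next definition, $\Cz^s_X(V)$ is the Zygmund space along $X$ from \cite{SS,Street}, which we recall in Section \ref{Sec:Spaces}.

\begin{defn}
For $V\subseteq M$ open, define $\cN_\beta(X;V)\in[0,\infty]$ as follows.
\begin{itemize}
\item For $0<\beta<1$, it is the least $N$ such that $|\cG|_X\leq N\ell^{1+\beta}$ for all loops in $V$ with $0<\ell\leq1$.
\item For $\beta=1$, it is the least $N$ such that $|\cG|_X\leq N\big(\ell^2+|\cA|\log(e/\ell)\big)$ for all such loops.
\item For $1<\beta<\infty$, it is the infimum of $\max\|c_{jk}^l\|_{\Cz_X^{\beta-1}(V)}$ over all choices of structure functions on $V$.
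\end{itemize}
By $\cN_\infty(X;V)<\infty$ we mean that $\cN_\beta(X;V)<\infty$ for all $\beta\in(1,\infty)$.
\end{defn}

These quantities are unchanged by $C^1$ diffeomorphisms, and they do not increase when $V$ shrinks.

\subsection{Qualitative Results}

\begin{thm}[The Local Theorem]\label{Thm:Local}
For $\beta\in(0,\infty]$ and $x_0\in M$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a $C^1$ diffeomorphism $\Phi$ from $B^n(1)$ onto a neighborhood of $x_0$ such that $\Phi^*X_1,\ldots,\Phi^*X_q\in\Cz^\beta(B^n(1))$.
\item $\cN_\beta(X;V)<\infty$ for some open neighborhood $V$ of $x_0$.
\end{enumerate}
\end{thm}

\begin{thm}[The Global Theorem]\label{Thm:Global}
Let $\beta\in(0,\infty]$. There is a $\Cz^{\beta+1}$ atlas on $M$, compatible with the $C^1$ structure, in which $X_1,\ldots,X_q$ are locally $\Cz^\beta$, if and only if every point has a neighborhood $V$ with $\cN_\beta(X;V)<\infty$. Any two such atlases define the same $\Cz^{\beta+1}$ structure.
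\end{thm}

\begin{rmk}
Continuity is necessary for (i), and it cannot be traded for boundedness. Let $F$ be the winding map $(r,\vartheta)\mapsto(r,2\vartheta)$ of the plane, an example used in \cite{HK}. The coframe $dF$ is bounded, has bounded inverse, and has no periods. If it were continuous in a bi-Lipschitz chart about $0$, then $F$ would be injective near $0$, which it is not.
\end{rmk}

\subsection{Quantitative Results}
Fix $x_0\in M$, $\xi,\zeta\in(0,1]$, $\beta_0\in(0,1)$, and $N_0\geq1$. Order the vector fields so that $X_{J_0}=(X_1,\ldots,X_n)$ is a basis at $x_0$ and
\begin{equation}\label{Eq:Zeta}
\max_{j_1,\ldots,j_n}\left|\frac{X_{j_1}\wedge\cdots\wedge X_{j_n}(x_0)}{X_1\wedge\cdots\wedge X_n(x_0)}\right|\leq\zeta^{-1}.
\end{equation}
This is always possible with $\zeta=1$. We assume
\begin{equation}\label{Eq:Hyp}
B_X(x_0,\xi)\text{ has compact closure in }M,\qquad \cN_{\beta_0}\big(X;B_X(x_0,\xi)\big)\leq N_0.
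\end{equation}
A constant is \emph{admissible} if it can be chosen to depend only on $q,\xi,\zeta,\beta_0$, and $N_0$.

\begin{thm}[The Quantitative Theorem]\label{Thm:Quant}
There are admissible constants $K\geq1$ and $\xi_1,\xi_2>0$, and a $C^1$ diffeomorphism $\Phi$ from $B^n(2)$ onto an open subset of $B_{X_{J_0}}(x_0,\xi)$, such that the following hold with $Y_j=\Phi^*X_j$.
\begin{enumerate}[(a)]
\item\label{It:Balls} $\Phi(0)=x_0$, and $B_X(x_0,\xi_2)\subseteq B_{X_{J_0}}(x_0,\xi_1)\subseteq\Phi(B^n(1))$.
\item\label{It:Normal} $[Y_1,\ldots,Y_n]^\top=K(I+A)\nabla$, where $A(0)=0$ and $\sup\|A\|\leq\frac12$. Each $Y_k$ equals $\sum_{l\leq n}b_k^lY_l$ with $|b_k^l|\leq3q/\zeta$.
\item\label{It:Reg} For every $\beta\in(0,\infty)$,
\[
\max_j\|Y_j\|_{\Cz^\beta(B^n(1))}\leq C,
\]
where $C$ depends only on $\beta$, the admissible parameters, and an upper bound for $\cN_\beta(X;\Phi(B^n(2)))$. When $\beta>1$, a bound for the structure functions in $\Cz^{\beta-1}_{X_{J_0}}(\Phi(B^n(2)))$ suffices.
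\item\label{It:Conv} Conversely, $\cN_\beta(X;\Phi(B^n(1)))$ is bounded in terms of $\beta$, the admissible parameters, and $\max_j\|Y_j\|_{\Cz^\beta(B^n(1))}$.
\item\label{It:Norms} For $s>0$, the norms of $\Cz^s$, $\Cz^s_{Y_{J_0}}$, and $\Cz^s_Y$ on $B^n(1)$ are equivalent. The constants depend only on $s$, the admissible parameters, and a bound for $\max_j\|Y_j\|_{\Cz^{\max\{1/2,s-1\}}(B^n(1))}$.
\end{enumerate}
\end{thm}

Thus a single chart gives the best possible regularity for all $\beta$ at once.

We next specialize to the setting of \cite[Theorem 2.14]{Street}. There $X_1,\ldots,X_q$ are $C^1$ vector fields on a $C^2$ manifold, and need not span. Let $n\geq1$ be the dimension of their span at $x_0$. One assumes that $[X_j,X_k]=\sum_lc_{jk}^lX_l$ on $M:=B_X(x_0,\xi)$, where the $c_{jk}^l$ are continuous for the path distance. By \cite[Proposition 2.2]{Street}, $M$ is then an injectively immersed $n$-dimensional $C^2$ submanifold on which the $X_j$ are $C^1$ and span. Order them as in \eqref{Eq:Zeta}, and put $W_0=B_{X_{J_0}}(x_0,\xi)$. The remaining data are numbers $L,\eta,\delta_0>0$ with these properties.
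\begin{itemize}
\item $|c_{jk}^l|\leq L$ on $W_0$.
\item $e^{t\cdot X_{J_0}}x_0$ exists for all $t\in B^n(\eta)$.
\item Suppose that $\delta\leq\delta_0$, that $X_{J_0}$ is a basis at $z\in W_0$, and that $e^{t\cdot X_{J_0}}z$ exists in $W_0$ for all $t\in B^n(\delta)$. Then $e^{t\cdot X_{J_0}}z\neq z$ for $0<|t|<\delta$.
\end{itemize}

\begin{cor}\label{Cor:C1}
In this setting there is a chart $\Phi$ satisfying \ref{It:Balls}, \ref{It:Normal}, \ref{It:Norms}, and
\[
\max_j\|Y_j\|_{\Cz^1(B^n(1))}\leq C,
\]
where $K,\xi_1,\xi_2,C$, and the admissible parameters depend only on $q,\xi,\zeta,\eta,\delta_0$, and $L$. If $c_{jk}^l\in\Cz^s_{X_{J_0}}(W_0)$ for some $s>0$, then the same $\Phi$ is $C^2$, and $\|Y_j\|_{\Cz^{s+1}(B^n(1))}$ is bounded in terms of these parameters, $s$, and $\max\|c_{jk}^l\|_{\Cz^s_{X_{J_0}}(W_0)}$.
\end{cor}

In \cite{Street} the chart depends on the $\Cz^{s_0}_{X_{J_0}}$ norms of the $c_{jk}^l$ for some $s_0>1$, and in \cite{SY} for some $s_0>0$. Corollary \ref{Cor:C1} removes this dependence. We do not treat vector fields which are rougher than $C^1$ and also fail to span; for log-Lipschitz fields of that kind see \cite{Yao}.

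\subsection{The Integer Endpoints}
Let $X_1,\ldots,X_n$ be a basis at $x_0$. Near $x_0$, let $\lambda=(\lambda^1,\ldots,\lambda^n)$ be the dual coframe, regarded as an $\R^n$-valued $1$-form, and put $b_k=\lambda(X_k)$.

\begin{thm}\label{Thm:End}
Let $m\in\N$, and let $\cE$ be $C^{m,1}$ or $C^{m+1}$. Fix any $C^1$ chart about $x_0$ in which the $X_j$ are $C^{m,1/2}$. The following are equivalent.
\begin{enumerate}[(i)]
\item In some $C^1$ chart about $x_0$, all the $X_j$ are of class $\cE$.
\item In the fixed chart, near $x_0$, all the $b_k$ are of class $\cE$ and $d\lambda=d\sigma$ for some $\R^n$-valued $1$-form $\sigma$ of class $\cE$.
\end{enumerate}
\end{thm}

The existence of the fixed chart is necessary for (i), and it is decided by Theorem \ref{Thm:Local} with $\beta=m+\frac12$. The equation in (ii) cannot be replaced by the natural condition on the structure functions.

\begin{thm}\label{Thm:Counter}
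For every $m\in\N$ and $n\geq2$ there is a $C^{m,1/2}$ frame $X_1,\ldots,X_n$ on $\R^n$ which has $C^m$ structure functions, and which is not $C^{m,1}$ in any $C^1$ chart about any point.
\end{thm}

\begin{rmk}
For $m\geq1$ this frame is $C^1$, and its structure functions lie locally in the spaces $C_X^{m,0}$ and $C_X^{m-1,1}$ of \cite{Street}. So for $n\geq2$ the implication ``structure functions in $C_X^{m,s}$ imply vector fields in $C^{m+1,s}$ in some chart'' fails whenever $s\in\{0,1\}$ and $m+s\geq1$. It holds for $0<s<1$ by \cite{Street,SY}. For $m=s=0$ it is trivial if the vector fields are assumed $C^1$, and false if they are only continuous. This completes the answer to \cite[Remark 7.3]{Street}.
\end{rmk}

\section{Outline of the proof}
Theorem \ref{Thm:Quant} is proved in three steps, none of which uses the flows of the vector fields.

\noindent\textbf{Step 1.} On a ball of admissible radius, the periods of $\lambda$ are a small multiple of the length. An infimum over curves then gives a map $u$ with $du$ uniformly close to $\lambda$. Its inverse is a chart in which, after rescaling, $\lambda=dt+\alpha$ with $\alpha$ small.

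\noindent\textbf{Step 2.} We change coordinates so that $\Div\lambda=0$. The equation for the change of coordinates is nonlinear and its coefficients are only continuous. However, the bound on periods survives Lipschitz pullback, so we can apply the Schauder--Tychonoff theorem on a set of bi-Lipschitz maps.

\noindent\textbf{Step 3.} In the new chart, loops around small squares control $d\lambda$, and a second family of loops controls the $b_k$. Linear elliptic estimates finish the proof.

Theorems \ref{Thm:End} and \ref{Thm:Counter} are proved in Section \ref{Sec:Holder}.

\section{Function Spaces}\label{Sec:Spaces}
Let $\sum_{j\geq0}\Delta_j$ be a Littlewood--Paley decomposition on $\R^n$, where for $j\geq1$ the operator $\Delta_j$ localizes to frequencies $2^{j-1}\leq|z|\leq2^{j+1}$. Put $S_j=\sum_{i\leq j}\Delta_i$. For $s\in\R$ let $\|f\|_{\Cz^s(\R^n)}=\sup_j2^{js}\|\Delta_jf\|_\infty$. On a ball $B$, the space $\Cz^s(B)$ is defined by restriction, and $\Cz^\infty=\bigcap_s\Cz^s$. We use the following standard facts, with the corresponding estimates; see \cite{Tri} and \cite[Section 5]{Street}.
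\begin{enumerate}[(Z1)]
\item $L^\infty\subset\Cz^0$, and $\Cz^{m+s}=C^{m,s}$ for $0<s<1$. For $0<s\leq1$, an equivalent norm on $\Cz^s$ is $\|f\|_{C^{0,s/2}}+\sup|h|^{-s}|f(x+2h)-2f(x+h)+f(x)|$. Also $\|f\|_{\Cz^{s+1}}\approx\|f\|_{\Cz^s}+\|\nabla f\|_{\Cz^s}$.
\item For $s>0$, $\Cz^s$ is an algebra, and it contains $1/f$ whenever it contains $f$ and $\inf|f|>0$.
\item If $f\in\Cz^s$ and $g\in\Cz^{s'}$, with $s'\geq s>0$ and $s'>1$, then $f\circ g\in\Cz^s$ locally.
\item If $s>0$, $\|f_j\|_\infty\leq2^{-js}$, and $\widehat{f_j}$ is supported in $B^n(2^{j+3})$, then $\sum_jf_j\in\Cz^s(\R^n)$.
\end{enumerate}

Let $V\subseteq M$ be open, and let $\rho_V$ be the distance defined by paths in $V$. For $0<s\leq1$ put
\[
\|f\|_{\Cz^s_X(V)}=\sup_V|f|+\sup_{x\neq y}\frac{|f(x)-f(y)|}{\rho_V(x,y)^{s/2}}+\sup\frac{|f(\gamma(2h))-2f(\gamma(h))+f(\gamma(0))|}{h^s}.
\]
The last supremum is over $h>0$ and paths $\gamma:[0,2h]\to V$ whose controls satisfy $\sum_j\|a_j\|^2_{C^{0,s/2}}<1$. For $s>1$ we require $f\in C^1(V)$ and put $\|f\|_{\Cz_X^s}=\|f\|_{\Cz_X^{s-1}}+\sum_j\|X_jf\|_{\Cz_X^{s-1}}$. These norms do not increase when $V$ shrinks or when $X$ is replaced by a spanning sublist. For $C^1$ vector fields they are equivalent to those of \cite{SS,Street}, since a function with continuous derivatives along a $C^1$ frame is $C^1$.

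The next lemma is a version of \cite[Proposition 8.12]{SS} without differentiability of the vector fields.

\begin{lemma}\label{Lem:Compare}
Let $s>0$, and let $Y_1,\ldots,Y_q$ be vector fields on a ball $B$. Suppose that $\|Y_j\|_{\Cz^{\max\{1/2,s-1\}}(B)}\leq L$, and that the matrix $(Y_1|\cdots|Y_n)$ has inverse bounded by $L$. Then $\|f\|_{\Cz^s(B)}\approx\|f\|_{\Cz^s_Y(B)}$, with constants depending only on $s,q,B,L$.
\end{lemma}
\begin{proof}
Suppose $s\leq1$. We have $\rho_B(x,y)\approx|x-y|$. A segment traversed at a sufficiently small constant speed has a control of $C^{0,s/2}$ norm less than one, because the inverse matrix is $C^{0,1/2}$. Hence $\|f\|_{\Cz^s}\lesssim\|f\|_{\Cz^s_Y}$.

Conversely, a path $\gamma$ as in the definition has $\gamma'$ bounded in $C^{0,s/2}$. So $\gamma(h)$ is within $O(h^{1+s/2})$ of the midpoint of $\gamma(0)$ and $\gamma(2h)$. Since $\Cz^s\subset C^{0,s/(1+s/2)}$, replacing $\gamma(h)$ by the midpoint changes $f$ by $O(h^s\|f\|_{\Cz^s})$. The reverse inequality follows from (Z1).

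For $s>1$ use induction. By (Z2), the sums $\sum_j\|Y_jf\|_{\Cz^{s-1}}$ and $\|\nabla f\|_{\Cz^{s-1}}$ are comparable.
\end{proof}

\section{Proofs}
Wherever $X_1,\ldots,X_n$ is a frame, $\lambda$ denotes its dual coframe and $b_k=\lambda(X_k)\in\R^n$. We use the same letters in charts, where the vector fields are called $Y_j$. We regard $\R^n$ as the span of the first $n$ standard basis vectors of $\R^q$, so that $b_k=e_k$ for $k\leq n$. The \emph{canonical control} of a Lipschitz curve is $\lambda(\gamma')$. A closed curve with its canonical control satisfies $\lambda(\cG)=\oint_\gamma\lambda$.

\subsection{Necessity}

\begin{prop}\label{Prop:Nec}
Let $Y_1,\ldots,Y_q$ be bounded continuous vector fields on a ball $B$, and suppose that $(Y_1|\cdots|Y_n)$ has inverse bounded by $L$.
\begin{enumerate}[(a)]
\item If the $Y_j$ are $C^1$ and $[Y_j,Y_k]=\sum_lc_{jk}^lY_l$ with continuous coefficients, then \eqref{Eq:Structure} holds.
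\item For $\beta\in(0,\infty)$, $\cN_\beta(Y;B)$ is bounded in terms of $\beta,q,B,L$, and $\max_j\|Y_j\|_{\Cz^\beta(B)}$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $|v|_Y\approx|v|$. For a loop at $x$, $|\gamma(\tau)-x|\lesssim\ell$ and $\int a\cdot Y(\gamma)=0$. Therefore
\begin{equation}\label{Eq:Gap}
\cG=-\int_0^T\sum_ka_k\big(Y_k(\gamma)-Y_k(x)\big)\,d\tau.
\end{equation}
This proves (b) for $\beta<1$.

Let $\beta=1$. Extend $Y_k$ to $\R^n$, choose $2^{-i}\approx\ell$, and let $L_k$ be the derivative of $S_iY_k$ at $x$. We have $|Y_k-S_iY_k|\lesssim\ell$, $|L_k|\lesssim\log(e/\ell)$, and $|\nabla^2S_iY_k|\lesssim\ell^{-1}$. Hence
\[
Y_k(\gamma(\tau))-Y_k(x)=L_k(\gamma(\tau)-x)+O(\ell).
\]
Since $Y\in C^{0,1/2}$, we also have $\gamma(\tau)-x=p(\tau)\cdot Y(x)+O(\ell^{3/2})$ and $|\cG|\lesssim\ell^{3/2}$. Insert these expansions in \eqref{Eq:Gap}, and use $\int p_j\,dp_k=\frac12p_j(T)p_k(T)+\cA_{jk}$. The symmetric terms add up to $\frac12\sum_kp_k(T)L_k\cG$, which is $O(\ell^{5/2}\log(e/\ell))$. Thus
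\[
\cG+\sum_{j<k}\cA_{jk}\big(L_kY_j(x)-L_jY_k(x)\big)=O(\ell^2),
\]
which is (b) for $\beta=1$.

If the $Y_j$ are $C^1$, repeat the computation with $L_k=DY_k(x)$. All errors are now $o(\ell^2)$, locally uniformly, and $L_kY_j(x)-L_jY_k(x)=[Y_j,Y_k](x)$. This proves (a).

Finally, for $\beta>1$ take $c_{jk}^l=\lambda^l([Y_j,Y_k])$ if $l\leq n$, and $c_{jk}^l=0$ otherwise. These functions lie in $\Cz^{\beta-1}(B)$. Part (a) and Lemma \ref{Lem:Compare} finish the proof.
\end{proof}

\subsection{A Regularity Result}
In this subsection $Y_1,\ldots,Y_q$ are continuous on a ball $B\subset\R^n$, and $Y_1,\ldots,Y_n$ is a frame. We use two families of loops.

Fix $\mu<\nu$. Let $Q(t,r)$ be the boundary of the square with successive vertices $t$, $t+re_\mu$, $t+re_\mu+re_\nu$, $t+re_\nu$, with its canonical control. For a continuous $1$-form $\omega$ put
\begin{equation}\label{Eq:F}
F_r[\omega](t)=r^{-2}\oint_{Q(t,r)}\omega .
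\end{equation}
Statements about $F_r$ are meant for all $\mu<\nu$.

The vector $w_k(t)=e_k-b_k(t)\in\R^q$ satisfies $w_k(t)\cdot Y(t)=0$, so it is a control for the constant curve at $t$. For $r=|t-t'|$, let $R_k(t,t')$ be the following loop. Go from $t$ to $t'$ along the segment, with the canonical control. Wait for time $r$ with control $w_k(t')$. Return along the segment, and wait for time $r$ with control $-w_k(t)$. The two loops have length comparable to $r$, and
\begin{equation}\label{Eq:TestGaps}
\lambda(\cG)=r^2F_r[\lambda](t)\ \text{ for }Q(t,r),\qquad\lambda(\cG)=r\big(b_k(t)-b_k(t')\big)\ \text{ for }R_k(t,t').
\end{equation}

To compute areas, \emph{freeze} the control by replacing $\lambda$ and $w_k$ with their values at $t$. If $\lambda$ and the $b_k$ oscillate by at most $\varepsilon$ along the loop, this changes the control by $O(\varepsilon r)$ in $L^1$, and the area by $O(\varepsilon r^2)$. After freezing, $p$ traverses a parallelogram with sides $u,w$, and its area is $u_iw_j-u_jw_i$. Here
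\begin{equation}\label{Eq:Sides}
(u,w)=\big(r\lambda_t(e_\mu),\,r\lambda_t(e_\nu)\big)\ \text{ for }Q(t,r),\qquad(u,w)=\big(\lambda_t(t'-t),\,rw_k(t)\big)\ \text{ for }R_k(t,t').
\end{equation}

\begin{lemma}\label{Lem:StructEq}
Let $c_{jk}^l$ be structure functions for $Y$ on $B$, and put $\hat c_{jk}=\sum_lc_{jk}^lb_l$. Then each $b_k$ is $C^1$, and
\begin{equation}\label{Eq:StructEq}
d\lambda=-\sum_{j<k\leq n}\hat c_{jk}\,\lambda^j\wedge\lambda^k,\qquad db_k=\sum_{i\leq n}\Big(\hat c_{ik}-\sum_{j\leq n}b_k^j\hat c_{ij}\Big)\lambda^i,
\end{equation}
the first equation holding in the sense of distributions.
\end{lemma}
\begin{proof}
Applying $\lambda$ in \eqref{Eq:Structure} gives $\lambda(\cG)+\sum_{i,j}u_iw_j\hat c_{ij}(t)=o(r^2)$ for both loops, locally uniformly. For $Q(t,r)$, this says that $F_r[\lambda]$ converges locally uniformly to the $(\mu,\nu)$ component of the first right-hand side in \eqref{Eq:StructEq}. It also converges to $(d\lambda)_{\mu\nu}$ as a distribution. For $R_k(t,t')$, it says that $b_k$ is differentiable at $t$, with the stated continuous differential.
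\end{proof}

\begin{prop}\label{Prop:Reg}
Let $B=B^n(2)$. Suppose that $\Div\lambda^l=0$ for every $l$, and that the matrix of $\lambda$, its inverse, and the $b_k$ are bounded by $L$. Then for $\beta\in(0,\infty)$ and $R<2$, the $\Cz^\beta(B^n(R))$ norms of $\lambda$, $b_k$, and $Y_k$ are bounded in terms of $\beta,q,L,R$, and $\cN_\beta(Y;B)$. For $\beta>1$, a bound for the structure functions in $\Cz^{\beta-1}_{Y_{J_0}}(B)$ suffices.
\end{prop}
\begin{proof}
By (Z2) it is enough to treat $\lambda$ and the $b_k$. Each estimate below holds on a slightly smaller ball than the preceding one, and $r$ is small.

If $\beta<1$, then \eqref{Eq:TestGaps} gives $|F_r[\lambda]|\lesssim r^{\beta-1}$ and $|b_k(t)-b_k(t')|\lesssim|t-t'|^\beta$. Lemmas \ref{Lem:Squares} and \ref{Lem:DivCurl}(b) give $\lambda\in\Cz^\beta$.

Let $\beta=1$. Since $\cN_{1/2}\lesssim\cN_1$, we already know that $\lambda,b_k\in C^{0,1/2}$. For $|t-t'|\leq r$ and $|h|=r$, form two loops at $t$. The first follows $Q(t,r)$, goes to $t'$ along the segment, follows $Q(t',r)$ backwards, and returns. The second is $R_k(t,t+h)$ followed by $R_k(t,t-h)$. By \eqref{Eq:Sides} both have frozen area zero, so their true areas are $O(r^{5/2})$. Their gaps are therefore $O(r^2)$. By \eqref{Eq:TestGaps},
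\[
|F_r[\lambda](t)-F_r[\lambda](t')|\lesssim1,\qquad|b_k(t+h)-2b_k(t)+b_k(t-h)|\lesssim|h|.
\]
Thus $b_k\in\Cz^1$, and the same two lemmas give $\lambda\in\Cz^1$.

Let $\beta>1$. The right-hand sides in \eqref{Eq:StructEq} are bounded. Hence $b_k\in\Cz^1$, and $\lambda\in\Cz^1$ by Lemma \ref{Lem:DivCurl}(b). Write $\beta-1=m+s'$ with $m\in\N$ and $s'\in(0,1]$, and let $s$ run through $s',s'+1,\ldots,s'+m$. Suppose that $\lambda,b_k\in\Cz^{\max\{1,s\}}$. Lemma \ref{Lem:Compare}, applied to $Y_{J_0}$, shows that $c_{jk}^l\in\Cz^s$. So the right-hand sides in \eqref{Eq:StructEq} lie in $\Cz^s$. By (Z1) and Lemma \ref{Lem:DivCurl}(b), $\lambda,b_k\in\Cz^{s+1}$. This closes the induction.
\end{proof}

\subsection{A First Chart}
Put $Z=q/\zeta$. Define $\Lambda:\R^q\to\R^n$ by $a\cdot X(x_0)=(\Lambda a)\cdot X_{J_0}(x_0)$. It is the identity on $\R^n$, and $\|\Lambda\|\leq Z$ by \eqref{Eq:Zeta} and Cramer's rule. It follows that $|\Lambda a|\leq Z|a\cdot X(x_0)|_X$.

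\begin{lemma}\label{Lem:Frame}
Let $y\in M$, and suppose that $|\Lambda w|\leq\frac12|w|$ whenever $w\cdot X(y)=0$. Then $X_{J_0}$ is a basis at $y$, and
\begin{equation}\label{Eq:NormComp}
|v|_X\leq|\lambda(v)|\leq3Z|v|_X\qquad(v\in T_yM).
\end{equation}
\end{lemma}
\begin{proof}
If $w\in\R^n$ and $w\cdot X(y)=0$, then $|w|=|\Lambda w|\leq\frac12|w|$, so $w=0$. For $v=a\cdot X(y)$, apply the hypothesis to $w=a-\lambda(v)$. This gives $|\lambda(v)|\leq Z|a|+\frac12(|a|+|\lambda(v)|)$, and hence the second inequality. The first is clear.
\end{proof}

Write $|\gamma|$ for the Euclidean length of a curve in $\R^n$. We identify $\R^n$-valued $1$-forms with matrices, so that $dt$ is the identity.

\begin{prop}\label{Prop:First}
Assume \eqref{Eq:Hyp}, and let $\varepsilon_0\in(0,1)$. There are $\kappa\in(0,1]$, depending only on $\varepsilon_0$ and the admissible parameters, and a $C^1$ diffeomorphism $\Phi_1$ from $B^n(4)$ onto an open subset of $B_{X_{J_0}}(x_0,\xi)$, with the following properties. We have $\Phi_1(0)=x_0$, \eqref{Eq:NormComp} holds on the image, and $\Phi_1^*\lambda=\kappa(dt+\alpha)$, where
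\begin{equation}\label{Eq:Small}
\sup\|\alpha\|\leq\varepsilon_0,\qquad\Big|\oint_\gamma\alpha\Big|\leq\varepsilon_0|\gamma|^{1+\beta_0}\quad\text{for all closed Lipschitz curves }\gamma\text{ in }B^n(4).
\end{equation}
\end{prop}
\begin{proof}
\emph{The frame.} Let $r\leq\xi/3$ and $y\in U:=B_X(x_0,r)$. Suppose $w\cdot X(y)=0$ and $|w|=r$. Go from $x_0$ to $y$ along a path of length less than $r$, wait for unit time with control $w$, and retrace the path. This loop has $p(T)=w$ and $\ell\leq3r$. Hence $|\Lambda w|\leq9ZN_0r^{\beta_0}|w|$. Fix an admissible $r$ for which Lemma \ref{Lem:Frame} applies throughout $U$.

For the rest of the proof, the length of a curve in $U$ is $\ell(\gamma)=\int|\lambda(\gamma')|$. With $N_1=3ZN_0$, every closed curve in $U$ satisfies
\begin{equation}\label{Eq:Periods}
\Big|\oint_\gamma\lambda\Big|\leq N_1\ell(\gamma)^{1+\beta_0}.
\end{equation}
(For $\ell>1$ this is trivial.)

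\emph{An approximate primitive.} Let $\delta<r$ be small, and put $W=B_{X_{J_0}}(x_0,\delta)$, an open subset of $U$. We claim that every closed curve in $W$ satisfies
\begin{equation}\label{Eq:Linear}
\Big|\oint_\gamma\lambda\Big|\leq\varepsilon\,\ell(\gamma),\qquad\varepsilon:=18N_1\delta^{\beta_0}.
\end{equation}
If $\ell\leq\delta$, this follows from \eqref{Eq:Periods}. Otherwise cut $\gamma$ into at most $2\ell/\delta$ arcs of length at most $\delta$, and join their endpoints to $x_0$ by curves of length less than $\delta$. The period is then a sum of periods over closed curves of length at most $3\delta$, and \eqref{Eq:Periods} gives the claim.

As in McShane's extension formula, define
\[
\tilde u^l(y)=\inf_\gamma\Big(\int_\gamma\lambda^l+\varepsilon\,\ell(\gamma)\Big),
\]
the infimum being over Lipschitz curves in $W$ from $x_0$ to $y$. It is finite, as one sees by closing $\gamma$ with a fixed curve and using \eqref{Eq:Linear}. For any curve $\gamma$ in $W$ from $y$ to $z$, concatenation with $\gamma$ and with its reverse gives $|\tilde u^l(z)-\tilde u^l(y)-\int_\gamma\lambda^l|\leq\varepsilon\,\ell(\gamma)$. Thus $\tilde u^l$ is locally Lipschitz, and $|d\tilde u^l-\lambda^l|\leq\varepsilon$ almost everywhere, in the metric for which $\lambda$ is orthonormal.

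Take a locally finite $C^1$ partition of unity $\{\chi_i\}_{i\geq1}$ on $W$, with compact supports in charts. Since $\lambda$ is continuous, a fine enough mollification $u_i^l$ of $\tilde u^l$ in the $i$th chart satisfies $|du_i^l-\lambda^l|\leq\frac32\varepsilon$ and $|u_i^l-\tilde u^l||d\chi_i|\leq2^{-i-1}\varepsilon$ on $\supp\chi_i$. Let $u^l=\sum_i\chi_iu_i^l$, and subtract a constant so that $u(x_0)=0$. Then $u:W\to\R^n$ is $C^1$, and
\[
|du(v)-\lambda(v)|\leq\varepsilon'|\lambda(v)|,\qquad\varepsilon':=2\sqrt n\,\varepsilon .
\]

\emph{Inversion.} Take $\delta$ so small that $\varepsilon'\leq\frac14$. Then $u$ is a local $C^1$ diffeomorphism. For $|t|<\delta/2$, lift the ray $\tau\mapsto\tau t$ through $u$, starting at $x_0$. For $\tau\leq1$ the lift has length at most $\frac43|t|<\frac23\delta$. By \eqref{Eq:Hyp} it stays in a fixed compact subset of $W$, so it exists up to $\tau=1$. Its endpoint $\Phi_0(t)$ depends continuously on $t$, by the usual argument of covering the lift with finitely many local inverses of $u$. Since $u\circ\Phi_0=\id$, the map $\Phi_0$ is a $C^1$ diffeomorphism from $B^n(\delta/2)$ onto an open set, and $\|\Phi_0^*\lambda-dt\|\leq2\varepsilon'$.

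Put $\kappa=\delta/8$ and $\Phi_1(t)=\Phi_0(\kappa t)$. Then $\|\alpha\|\leq2\varepsilon'$, and \eqref{Eq:Periods} gives $|\oint_\gamma\alpha|\leq4N_1\kappa^{\beta_0}|\gamma|^{1+\beta_0}$. Both bounds imply \eqref{Eq:Small} when $\delta$ is small enough.
\end{proof}

\subsection{A Divergence-Free Chart}

\begin{prop}\label{Prop:Gauge}
There is $\varepsilon_0=\varepsilon_0(n,\beta_0)>0$ with the following property. Let $\alpha$ be a continuous $\R^n$-valued $1$-form on $B^n(4)$ satisfying \eqref{Eq:Small}. Then there is a $C^1$ diffeomorphism $\Psi$ from $B^n(2)$ onto an open subset of $B^n(3)$ such that $\Psi(0)=0$ and
\[
\Psi^*(dt+\alpha)=dt+\theta,\qquad\Div\theta^l=0,\qquad\theta(0)=0,\qquad\sup\|\theta\|\leq\tfrac13.
\]
\end{prop}
\begin{proof}
Constants depend only on $n$ and $\beta_0$. Fix $\chi\in C_c^\infty(B^n(7/2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B^n(3)$, and put $\tilde\alpha=\chi\alpha$. Every closed curve in $\R^n$ satisfies
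\begin{equation}\label{Eq:CutPeriods}
\Big|\oint_\gamma\tilde\alpha\Big|\lesssim\varepsilon_0|\gamma|^{1+\beta_0}.
\end{equation}
Indeed, this is trivial if $|\gamma|\geq\frac12$. A shorter curve that meets $\supp\chi$ lies in $B^n(4)$, and replacing $\chi$ by its value at one point of the curve costs $O(\varepsilon_0|\gamma|^2)$.

Let
\[
\cK=\{\Psi:\R^n\to\R^n\ :\ \Psi(0)=0,\ \Lip(\Psi-\id)\leq\tfrac12\}.
\]
This set is convex, and compact for locally uniform convergence. For $\Psi\in\cK$, the form $\omega_\Psi=\tilde\alpha(\Psi)D\Psi$ is supported in $B^n(7)$ and bounded by $\frac32\varepsilon_0$. If $\Psi_i\to\Psi$ in $\cK$, then $\tilde\alpha(\Psi_i)\to\tilde\alpha(\Psi)$ uniformly and $D\Psi_i\to D\Psi$ weak-$*$. So $\omega_{\Psi_i}\to\omega_\Psi$ weakly in $L^2$.

Let $P$ be the orthogonal projection of $L^2$ onto divergence-free $1$-forms, applied to each component. We claim that
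\begin{equation}\label{Eq:PBound}
\|P\omega_\Psi\|_{\Cz^{\beta_0}(\R^n)}\lesssim\varepsilon_0\qquad(\Psi\in\cK).
\end{equation}
If $\Psi$ is smooth, the period of $\omega_\Psi$ over $Q(t,r)$ is the period of $\tilde\alpha$ over a curve of length at most $6r$. By \eqref{Eq:CutPeriods}, $|F_r[\omega_\Psi]|\lesssim\varepsilon_0r^{\beta_0-1}$, and Lemmas \ref{Lem:Squares} and \ref{Lem:DivCurl}(a) give \eqref{Eq:PBound}. Smooth maps are dense in $\cK$, so the general case follows by weak convergence.

Put $\theta_\Psi=P\omega_\Psi-(P\omega_\Psi)(0)$. The form $dt-\omega_\Psi+\theta_\Psi$ is closed and within $O(\varepsilon_0)$ of $dt$. For $\varepsilon_0$ small it is therefore the differential of a unique map $T\Psi\in\cK$, and $\|\theta_\Psi\|\leq\frac13$.

The map $T$ is continuous. If $\Psi_i\to\Psi$, then $P\omega_{\Psi_i}\to P\omega_\Psi$ weakly, and hence locally uniformly by \eqref{Eq:PBound}. So $d(T\Psi_i)\to d(T\Psi)$ as distributions, and the compactness of $\cK$ gives $T\Psi_i\to T\Psi$.

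By the Schauder--Tychonoff theorem, $T$ has a fixed point $\Psi$. It satisfies
\[
\big(I+\tilde\alpha(\Psi)\big)D\Psi=I+\theta_\Psi\quad\text{almost everywhere.}
\]
This equation shows that $D\Psi$ is continuous. Since $\|D\Psi-I\|\leq\frac12$, the map $\Psi$ is a $C^1$ diffeomorphism of $\R^n$. It takes $B^n(2)$ into $B^n(3)$, where $\tilde\alpha=\alpha$.
\end{proof}

\subsection{Proof of the Quantitative Theorem}
Take $\varepsilon_0$ from Proposition \ref{Prop:Gauge}, then $\kappa$ and $\Phi_1$ from Proposition \ref{Prop:First}, and then $\Psi$ from Proposition \ref{Prop:Gauge}. Put $\Phi=\Phi_1\circ\Psi$, so that $\Phi^*\lambda=\kappa(dt+\theta)$. With $K=\kappa^{-1}$ and $I+A=((I+\theta)^{-1})^\top$, part \ref{It:Normal} follows from the properties of $\theta$ and from \eqref{Eq:NormComp}.

The set $\Phi(\overline{B^n(1)})$ is compact. A curve which starts at $x_0$ and leaves $\Phi(B^n(1))$ must therefore first reach $\Phi(\partial B^n(1))$, and up to that time $\int|\lambda(\gamma')|\geq\frac23\kappa$. Together with \eqref{Eq:NormComp}, this proves \ref{It:Balls} with $\xi_1=\kappa/2$ and $\xi_2=\xi_1/(3Z)$.

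Part \ref{It:Reg} is Proposition \ref{Prop:Reg}, part \ref{It:Conv} is Proposition \ref{Prop:Nec}(b), and part \ref{It:Norms} is Lemma \ref{Lem:Compare}. \qed

\subsection{Proof of Corollary \ref{Cor:C1}}
Here constants depend only on $q,\xi,\zeta,\eta,\delta_0,L$. We show that, for some such constant $\xi'$, the ball $B_X(x_0,\xi')$ is contained in $W_0$, is relatively compact in $M$, and satisfies
\begin{equation}\label{Eq:Quadratic}
|\cG|_X\lesssim\ell^2\quad\text{for all loops in }B_X(x_0,\xi').
\end{equation}
The first part of the argument is the ODE analysis of exponential coordinates, as in \cite{TW,SS}.

For $|t|<\min\{\eta,\xi\}$ put $E(t)=e^{t\cdot X_{J_0}}x_0\in W_0$. This is a $C^1$ map. Along $\gamma(\tau)=E(\tau t)$, let $\Gamma(\tau)$ be the $q\times q$ matrix with entries $\Gamma_{lk}=\sum_{j\leq n}t_jc_{jk}^l(\gamma(\tau))$. Then $\|\Gamma\|\lesssim|t|$. For $v:[0,1]\to\R^q$, the field $H=v\cdot X(\gamma)$ satisfies, in any $C^2$ chart,
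\[
H'=D(t\cdot X_{J_0})H+(v'+\Gamma v)\cdot X(\gamma).
\]
We use this identity twice.

First let $w\cdot X(E(t))=0$, and solve $v'+\Gamma v=0$ with $v(1)=w$. Then $H\equiv0$, so $\Lambda v(0)=0$. Since $|v(0)-w|\lesssim|t||w|$, Lemma \ref{Lem:Frame} applies at $E(t)$ when $|t|$ is small. Next solve $v'+\Gamma v=e_i$ with $v(0)=0$. Then $H$ solves the variational equation for $\partial_{t_i}E(\tau t)$, so $\partial_iE(t)=(e_i+O(|t|))\cdot X(E(t))$. We can therefore fix a constant $r\leq\min\{\eta,\xi,\delta_0\}$ such that \eqref{Eq:NormComp} holds on $E(B^n(r))$ and $\|E^*\lambda-dt\|\leq\frac14$ on $B^n(r)$. In particular, $E$ is a local diffeomorphism there.

We claim that $E$ is injective on $B^n(r/8)$. The matrix of $\tilde Y=E^*X_{J_0}$ is within $\frac13$ of the identity. These continuous vector fields are locally conjugate to $C^1$ fields, so the integral curves of $a\cdot\tilde Y$ are unique and depend continuously on $a$. For $|t|<r/8$ and $|a|\leq r/2$, the curve starting at $t$ stays in $B^n(r)$ for unit time, and $|e^{a\cdot\tilde Y}t-t-a|\leq|a|/3$. Given $|t'|<r/8$, the map $a\mapsto a+t'-e^{a\cdot\tilde Y}t$ therefore takes $\overline{B^n(r/2)}$ into $B^n(r/2)$. By Brouwer's theorem, $e^{a\cdot\tilde Y}t=t'$ for some $|a|<r/2$. If $E(t)=E(t')=z$, then $e^{a\cdot X_{J_0}}z=z$. The defining property of $\delta_0$, with $\delta=r/2$, forces $a=0$. Thus $t=t'$.

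So $E$ is a chart on $B^n(r/8)$. By \eqref{Eq:NormComp}, $B_X(x_0,\xi')\subseteq E(B^n(r/16))$ for $\xi'=r/(64Z)$. In this chart, Proposition \ref{Prop:Nec}(a) and Lemma \ref{Lem:StructEq} show that $d\lambda$ and the $db_k$ are bounded by a constant. For a loop at $x$ we have $\lambda(\gamma')=\sum_ka_kb_k(\gamma)$, and hence
\[
\lambda(\cG)=\oint_\gamma\lambda+\int_0^T\sum_ka_k\big(b_k(x)-b_k(\gamma)\big)\,d\tau.
\]
The second term is $O(\ell^2)$. So is the first, by Stokes' theorem on the cone over $\gamma$ with vertex $x$, applied to mollifications of $\lambda$. This proves \eqref{Eq:Quadratic}.

Now apply Theorem \ref{Thm:Quant} with $\xi'$ in place of $\xi$ and $\beta_0=\frac12$. By \eqref{Eq:Quadratic}, $\cN_1\lesssim1$ on this ball, so part \ref{It:Reg} gives all the stated estimates. If $c_{jk}^l\in\Cz^s_{X_{J_0}}(W_0)$ with $s>0$, then the $Y_j$ are $C^1$ on $B^n(2)$ by Proposition \ref{Prop:Reg}. The identity $D\Phi\,Y_j=X_j\circ\Phi$ then shows that $\Phi$ is $C^2$. \qed

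\subsection{Qualitative Results}

\begin{proof}[Proof of Theorem \ref{Thm:Local}]
For (i)$\Rightarrow$(ii), reorder the vector fields and apply Proposition \ref{Prop:Nec}(b) on a small ball. Assume (ii), and choose $\xi$ so that $B_X(x_0,\xi)$ has compact closure in $V$. If $\beta<1$, then \eqref{Eq:Hyp} holds with $\beta_0=\beta$. If $\beta=1$, it holds with $\beta_0=\frac12$. The same is true if $\beta>1$, because \eqref{Eq:Structure} gives $|\cG|_X\lesssim\ell^2$ for short loops, while $|\cG|_X\leq\ell$ for all loops. Theorem \ref{Thm:Quant}\ref{It:Reg} now gives (i). The case $\beta=\infty$ is included, since one chart serves for all finite $\beta$.
\end{proof}

Theorem \ref{Thm:Global} follows from Theorem \ref{Thm:Local} and the next lemma, applied to transition maps.

\begin{lemma}\label{Lem:Unique}
Let $\beta\in(0,\infty]$, and let $\Psi$ be a $C^1$ diffeomorphism between open subsets of $\R^n$ which carries a locally $\Cz^\beta$ frame $Y$ to a locally $\Cz^\beta$ frame $\tilde Y$. Then $\Psi$ is locally $\Cz^{\beta+1}$.
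\end{lemma}
\begin{proof}
In terms of matrices, $D\Psi=(\tilde Y\circ\Psi)Y^{-1}$. Since $\Psi$ is $C^1$, the right side is locally H\"older, so $\Psi\in\Cz^s$ locally for some $s>1$. By (Z2) and (Z3), whenever $\Psi\in\Cz^s$ with $s>1$ we get $\Psi\in\Cz^{\min\{s,\beta\}+1}$. Iterate.
\end{proof}

\section{H\"older Spaces}\label{Sec:Holder}

\subsection{The Criterion}
Let $\cE$ be $C^{m,1}$ or $C^{m+1}$, and put $s=m+\frac32$. On $\R^n$, membership in $\cE$ includes the boundedness of all derivatives of order at most $m+1$. We use Bony's paraproduct \cite{Bony} in the form $T_fg=\sum_{j\geq0}(S_jf)(\Delta_jg)$. By (Z4),
\begin{equation}\label{Eq:Para}
\|T_fg\|_{\Cz^s}\lesssim\|f\|_\infty\|g\|_{\Cz^s}.
\end{equation}

\begin{lemma}\label{Lem:Para}
If $f\in\cE(\R^n)$ and $g\in\Cz^s(\R^n)$, then $f\,dg-d(T_fg)\in\cE(\R^n)$.
\end{lemma}
\begin{proof}
Put $h=dg\in C^{0,1/2}$. Then
\[
f\,dg-d(T_fg)=\sum_{i\geq1}(\Delta_if)(S_{i-1}h)-T_{df}g.
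\]
The last term lies in $\Cz^s\subset\cE$ by \eqref{Eq:Para}. Since $\|\Delta_if\|_\infty\lesssim2^{-i(m+1)}$, the series converges in $C^m$. Apply a derivative $\partial^\iota$ of order $m+1$ to it. Each term in which some derivative falls on $S_{i-1}h$ is $O(2^{-i/2})$. In the remaining term, replacing $S_{i-1}h$ by $h$ also costs $O(2^{-i/2})$. Hence the derivative of the series is $h\,\partial^\iota f$ plus a bounded continuous function. It is bounded, and it is continuous if $\partial^\iota f$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:End}]
Assume (i), and let $\Psi$ be the transition map from the fixed chart to the chart in (i). By Lemma \ref{Lem:Unique}, $\Psi\in\Cz^s$ locally, so composition with $\Psi$ preserves $\cE$. Thus, in the fixed chart, $b_k\in\cE$ and $\lambda=\sum_if_i\,d\Psi^i$ with $f_i\in\cE$. After cutting off, Lemma \ref{Lem:Para} shows that $\lambda$ differs near $x_0$ from a form of class $\cE$ by an exact form. This is (ii).

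Assume (ii). After an affine change of variables, $x_0=0$ and $\lambda(0)=dt$. Subtracting a constant form from $\sigma$, we may assume $\sigma(0)=0$. Then $\lambda=d\phi+\sigma$ near $0$, where $\phi\in\Cz^s$, $\phi(0)=0$, and $D\phi(0)=I$.

Rescale by replacing the matrices $\lambda(t),\sigma(t)$ with $\lambda(rt),\sigma(rt)$, and $\phi(t)$ with $r^{-1}\phi(rt)$. This dilates the chart and multiplies the coframe by a constant. As $r\to0$, $\sigma$ tends to $0$ uniformly on $B^n(1)$, and $\phi^{-1}$ tends to the identity in $\Cz^s(B^n(1))$. So, given $\varepsilon>0$, we may cut off and assume that $\sigma$ and $\phi$ are defined on $\R^n$, that $\lambda=d\phi+\sigma$ near $0$, and that
\[
\sigma=\sum_i\sigma_i\,dt^i\in\cE(\R^n),\qquad\|\sigma\|_\infty\leq\varepsilon,\qquad\phi^{-1}=\id+\psi,\qquad\|\psi\|_{\Cz^s}\leq\varepsilon .
\]

For $w$ in the closed unit ball of $\Cz^s(\R^n;\R^n)$, define
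\[
f_i=\sigma_i\circ(\id+w),\qquad z=\sum_iT_{f_i}w^i,\qquad\hat w=-z+\psi\circ(\id-z).
\]
By \eqref{Eq:Para} and the chain rule, $\|\hat w\|_{\Cz^s}\lesssim\varepsilon$. The unit ball is convex and compact for locally uniform convergence. The map $w\mapsto\hat w$ is continuous in that topology, because each term of the series for $z$ is, and the tails are uniformly small. For $\varepsilon$ small, the Schauder--Tychonoff theorem gives a fixed point $w$, and $\Phi=\id+w$ is a $\Cz^s$ diffeomorphism of $\R^n$.

The fixed point equation says that $\phi\circ\Phi=\id-z$. Near $\Phi^{-1}(0)$ we therefore have
\[
\Phi^*\lambda=dt+\sum_if_i\,dt^i+\sum_i\big(f_i\,dw^i-d(T_{f_i}w^i)\big).
\]
Since $f_i=\sigma_i\circ\Phi\in\cE$, this form is of class $\cE$ by Lemma \ref{Lem:Para}. Also $b_k\circ\Phi\in\cE$. Hence all the $\Phi^*X_k$ are of class $\cE$.
\end{proof}

\subsection{The Counterexample}
We need $2$-forms of class $C^m$ with no primitive of class $C^{m,1}$. For $m=0$ this is the known failure of Lipschitz solvability of $\Div v=f$, due to Preiss \cite{Preiss} and McMullen \cite{McM}; see also Burago and Kleiner \cite{BK}. The next lemma is a statement of the same type as Ornstein's \cite{Orn}, and we include a proof for all $m$. It uses nested oscillations, in the spirit of the laminates of \cite{CFM} and the Riesz products of \cite{KW}.

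\begin{lemma}\label{Lem:Linear}
For each $m\in\N$ there is a constant $C_m$ with the following property. For every disc $D\subset\R^2$ and every $S>0$, there is a $1$-form $\alpha\in C_c^\infty(D)$ with $\|\alpha\|_{C^{m,1/2}}+\|d\alpha\|_{C^m}\leq C_m$, such that no $1$-form $\sigma$ with $\|\sigma\|_{C^{m,1}(D)}\leq S$ satisfies $d\sigma=d\alpha$.
\end{lemma}
\begin{proof}
\emph{Construction.} Choose pairwise non-parallel unit vectors $u_1,\ldots,u_{m+2}\in\R^2$, and let $v_j$ be $u_j$ rotated by $\pi/2$. The symmetric $m$-tensors on $\R^2$ form a space of dimension $m+1$. So there is a relation $\sum_j\mu_ju_j^{\otimes m}=0$, and after relabeling we may assume $\mu_1=1$. Extend $u_j,v_j,\mu_j$ to all $j\geq1$ with period $m+2$. The partial sums of $\sum_j\mu_ju_j^{\otimes m}$ are then bounded.

Fix smooth $1$-periodic functions $\varphi,\psi,\varrho,H$ such that
\[
|\varphi|\leq1,\quad\int_0^1\varphi=0,\quad0\leq\psi\leq1,\quad\varrho\geq0,\quad\int_0^1\varrho=1,\quad H^{(m+1)}=\varphi,
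\]
with $\varphi=1$ on $\supp\psi$ and $\psi=1$ on $\supp\varrho$. Fix $\chi_1,p_1\in C_c^\infty(D)$ with $0\leq\chi_1\leq1$, $p_1\geq0$, $\int p_1=1$, and $\chi_1=1$ on $\supp p_1$.

Let $N$ be large and $J=N(m+2)$. Given frequencies $R_1,\ldots,R_J$, put $t_j=R_j\,u_j\cdot x$ and
\[
\chi_{j+1}=\chi_j\psi(t_j),\qquad p_{j+1}=p_j\varrho(t_j),\qquad\alpha_j=\mu_jR_j^{-m-1}\chi_jH(t_j)\,v_j\cdot dx .
\]
Note that $\chi_j=1$ on $\supp p_j$. Let $\alpha=\sum_{j\leq J}\alpha_j$, and write $d\alpha_j=f_j\,dx^1\wedge dx^2$ and $f=\sum_jf_j$.

The frequencies are chosen successively. Below, $o(1)$ denotes a quantity that can be made arbitrarily small by taking each $R_j$ large in terms of $J$, $S$, and the earlier frequencies. Thus $\int p_j=1+o(1)$ and $\|\alpha_j\|_{C^{m,1/2}}=o(1)$. The derivatives of $f_j$ of order less than $m$ are $o(1)$, and
\begin{equation}\label{Eq:Top}
\nabla^mf_j=\mu_j\chi_j\varphi(t_j)\,u_j^{\otimes m}+o(1).
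\end{equation}

\emph{The upper bound.} At a given point, the sequence $\chi_j$ is nonincreasing, and $\varphi(t_j)=1$ whenever $\chi_{j+1}\neq0$. So, apart from its last nonzero term, the sum of the main terms in \eqref{Eq:Top} is an initial segment of $\sum_j\chi_j\mu_ju_j^{\otimes m}$. Summation by parts bounds this independently of $J$. This proves the bound on $\alpha$ and $d\alpha$.

\emph{The lower bound.} Suppose that $d\sigma=d\alpha$ and $\|\sigma\|_{C^{m,1}(D)}\leq S$. Put
\[
h=\partial_{v_2}\cdots\partial_{v_{m+2}}\big(\sigma(v_1)\big),\qquad\kappa=\prod_{i=2}^{m+2}v_i\cdot u_1\neq0.
\]
Then $|h|\lesssim S$. Let $\kappa_j=\kappa$ if $j\equiv1$ modulo $m+2$, and $\kappa_j=0$ otherwise. For each $j$ we can write
\begin{equation}\label{Eq:Split}
h=\kappa_j\,\partial_{u_j}^mf+\partial_{v_j}g_j,\qquad\|g_j\|_{C^{0,1}(D)}\lesssim S.
\end{equation}
This is clear if $j\not\equiv1$. If $j\equiv1$, expand each $\partial_{v_i}$ in terms of $\partial_{u_1}$ and $\partial_{v_1}$, and use $\partial_{u_1}\sigma(v_1)=f+\partial_{v_1}\sigma(u_1)$.

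Integrate \eqref{Eq:Split} against $p_{j+1}-p_j=p_j(\varrho(t_j)-1)$. Since $t_j$ is constant in the direction $v_j$, the second term contributes
\[
-\int g_j\,(\partial_{v_j}p_j)\,(\varrho(t_j)-1).
\]
Here $g_j\partial_{v_j}p_j$ is Lipschitz and $\varrho-1$ has mean zero. One more integration by parts shows that this is $o(1)$, uniformly in $\sigma$.

For the first term, let $j\equiv1$ and split $f=\sum_if_i$. The terms with $i<j$ contribute $o(1)$, because $\varrho(t_j)-1$ tends weakly to $0$ as $R_j\to\infty$. Those with $i>j$ contribute $o(1)$, because $f_i\to0$ as a distribution when $R_i\to\infty$. By \eqref{Eq:Top}, the term $i=j$ contributes
\[
\kappa\int p_j\,\varphi(t_j)(\varrho(t_j)-1)+o(1)=\kappa+o(1),
\]
since $\int_0^1\varphi\,(\varrho-1)=1$. Summing over $j\leq J$ gives
\[
\int h\,p_{J+1}-\int h\,p_1=\kappa N+o(1).
\]
The $p_j$ are nonnegative with integral $1+o(1)$, so the left side is $O(S)$. This is a contradiction if $N$ was chosen large enough.
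\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Counter}]
Let $\cZ$ be the Banach space of $1$-forms on $\R^2$ with finite norm $\|\alpha\|_{C^{m,1/2}}+\|d\alpha\|_{C^m}$. For a disc $D$ with rational center and radius, and an integer $S\geq1$, let $\cZ_{D,S}$ consist of those $\alpha$ such that $d\alpha=d\sigma$ on $D$ for some $\sigma$ with $\|\sigma\|_{C^{m,1}(D)}\leq S$. This set is convex and symmetric, and it is closed by the Arzel\`a--Ascoli theorem. If it had an interior point, it would contain a ball about $0$, and scaling would contradict Lemma \ref{Lem:Linear}. By Baire's theorem there is $\alpha=\alpha_1dx^1+\alpha_2dx^2\in\cZ$ such that $d\alpha=f\,dx^1\wedge dx^2$ has no $C^{m,1}$ primitive on any disc. Multiplying by a constant, we may assume $|\alpha|\leq\frac12$.

On $\R^n$, let $X_1,\ldots,X_n$ be dual to $\lambda^1=dx^1+\alpha(x^1,x^2)$ and $\lambda^j=dx^j$ for $j\geq2$. This frame is $C^{m,1/2}$. For a loop at $x$, let $\mathfrak a$ be the signed area enclosed by its projection to the $(x^1,x^2)$ plane. Stokes' theorem and freezing of the control give, locally uniformly,
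\[
\lambda(\cG)=f(x)\,\mathfrak a\,e_1+o(\ell^2),\qquad\cA_{12}=(1+\alpha_1(x))\,\mathfrak a+o(\ell^2).
\]
So we obtain structure functions by taking $c_{12}^1=-c_{21}^1=-f/(1+\alpha_1)\in C^m$, and all the others zero. For $m\geq1$ these are the coefficients of the classical commutators.

Suppose the frame were $C^{m,1}$ in some chart. By Theorem \ref{Thm:End}, on some ball in $\R^n$ we would have $\lambda^1-\sigma^1=d\phi$, with $\sigma^1\in C^{m,1}$ and $\phi\in C^1$. Restricting to a plane parallel to the $(x^1,x^2)$ plane gives a $C^{m,1}$ primitive of $d\alpha$ on a disc. This contradicts the choice of $\alpha$.
\end{proof}

\appendix
\section{Elliptic Estimates}
The notation $F_r$ is that of \eqref{Eq:F}.

\begin{lemma}\label{Lem:Squares}
Let $0<\beta\leq1$ and $r_0>0$, let $B$ be a ball, and let $\chi\in C_c^\infty(B)$. Let $\omega$ be a continuous $1$-form on $B$ with $|\omega|\leq L$. Suppose that
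\[
|F_r[\omega](t)-F_r[\omega](t')|\leq Lr^{\beta-1}
\]
whenever $|t-t'|\leq r\leq r_0$ and both squares lie in $B$. Then $\|d(\chi\omega)\|_{\Cz^{\beta-1}(\R^n)}\leq CL$, where $C$ depends only on $\beta,r_0,B,\chi$.
\end{lemma}
\begin{proof}
Put $G_r=F_r[\chi\omega]$. For squares in $B$ we have $G_r=\chi F_r[\omega]+O(L)$ and $|F_r[\omega]|\leq4L/r$. It follows that $|G_r(t)-G_r(t')|\lesssim Lr^{\beta-1}$ for $|t-t'|\leq r$ and $r$ small. (If one of the squares is not in $B$, both values vanish.) For the remaining $r\leq1$ the same bound is trivial. Chaining gives
\begin{equation}\label{Eq:Chain}
|G_r(t)-G_r(t')|\lesssim Lr^{\beta-1}\big(1+|t-t'|/r\big)\qquad(t,t'\in\R^n,\ r\leq1).
\end{equation}
By Green's theorem, $G_r$ is obtained from $(d(\chi\omega))_{\mu\nu}$ by the Fourier multiplier
\[
\frac{e^{irz_\mu}-1}{irz_\mu}\cdot\frac{e^{irz_\nu}-1}{irz_\nu},
\]
which is smooth and has no zeros in $r|z|<2\pi$. Hence, for $j\geq1$,
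\[
\Delta_j(d(\chi\omega))_{\mu\nu}=2^{jn}k(2^j\cdot)*G_{2^{-j}},
\]
where $k$ is a fixed Schwartz function with integral zero. By \eqref{Eq:Chain} this is $O(L2^{j(1-\beta)})$. The term $j=0$ is $O(L)$.
\end{proof}

\begin{lemma}\label{Lem:DivCurl}
Let $s>-1$.
\begin{enumerate}[(a)]
\item For a $1$-form $\omega\in L^2(\R^n)$, the form $\omega-P\omega$ is closed, and $\|P\omega\|_{\Cz^{s+1}}\lesssim\|d\omega\|_{\Cz^s}+\|\omega\|_{L^2}$.
\item If $B'\Subset B$ are balls and $\Div\omega=0$ on $B$, then $\|\omega\|_{\Cz^{s+1}(B')}\lesssim\|d\omega\|_{\Cz^s(B)}+\|\omega\|_{L^\infty(B)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\widehat{(P\omega)}_\nu=|z|^{-2}\sum_\mu z_\mu(z_\mu\hat\omega_\nu-z_\nu\hat\omega_\mu)$, and the transform of $\omega-P\omega$ is parallel to $z$. So $\|\Delta_jP\omega\|_\infty\lesssim2^{-j}\|\Delta_jd\omega\|_\infty$ for $j\geq1$, while $\|\Delta_0P\omega\|_\infty\lesssim\|\omega\|_{L^2}$. This proves (a).

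In (b), the Laplacian of $\omega_\nu$ is $\sum_\mu\partial_\mu(d\omega)_{\mu\nu}$. Extend each $(d\omega)_{\mu\nu}$ to a compactly supported element $G_{\mu\nu}$ of $\Cz^s(\R^n)$ with comparable norm. The Newtonian potential of $\sum_\mu\partial_\mu G_{\mu\nu}$ is locally in $\Cz^{s+1}$, with the corresponding bound. It differs from $\omega_\nu$ by a bounded harmonic function on $B$, and interior estimates for that function finish the proof.
\end{proof}

\end{document}
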